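\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The Round Sphere as a Maximum of the Free Energy\\ of General Unitary (2+1)-Dimensional QFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the free energy of a unitary relativistic QFT, free or interacting, on $\mathbb R\times\Sigma$, where $\Sigma$ is a topological sphere of fixed area. Reflection positivity and power counting give a spectral representation of its second variation with no contact terms. It follows that the round sphere is a local maximum for every such theory at every temperature. We then obtain two nonperturbative results. In every theory and at every temperature, the round sphere is the maximum among surfaces of revolution with its area and meridian length. In every CFT, it is the unique \emph{global} maximum among all metrics of its area, both at zero temperature and below an explicit temperature that does not depend on the metric. For spherical topology this establishes the conjecture of Fischetti and Wiseman that the Casimir energy of a CFT is nonpositive.
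\end{abstract}

\section{Introduction}

Quantum fields confined to a membrane exert forces on it, because their free energy depends on its intrinsic geometry. The Dirac electrons of graphene are the standard example. For a closed membrane of spherical topology and fixed area, the finite and unambiguous quantity is the difference
\begin{equation}
\Delta F=F[g]-F[\bar g]
\end{equation}
between the free energies on a metric $g$ and on the round metric $\bar g$.

Fischetti, Wallis and Wiseman \cite{FWW} computed $\Delta F$ for the free scalar and the free Dirac fermion. They found it negative at second order in the deformation, and negative numerically on several families of large axisymmetric deformations. Table~\ref{tab} lists related results for the sphere; deformations of the plane are treated in \cite{FWW18,CWW}. Each earlier entry relies on being able to compute, through a heat kernel, a gravity dual, or a conformal two-point function. The authors of \cite{FWW} asked whether $\Delta F$ is negative in \emph{every} unitary relativistic QFT, and what mechanism could be responsible. Even the vacuum energy of a general CFT was only conjectured to have a sign beyond perturbation theory \cite{FW}.

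\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Theory & Deformation of $S^2$ & Temperature & Ref.\\
\hline
Holographic CFT & arbitrary & $T=0$ & \cite{HW}\\
Unitary CFT & second order & $T=0$ & \cite{FW}\\
Free scalar or fermion & second order & $T\ge0$ & \cite{FWW}\\
Free scalar or fermion & axisymmetric examples (numerical) & $T\ge0$ & \cite{FWW,CFWW}\\
\hline
Unitary QFT & second order & $T\ge0$ & Thm.~\ref{thm:local}\\
Unitary QFT & axisymmetric, fixed meridian length & $T\ge0$ & Thm.~\ref{thm:axi}\\
Unitary CFT & arbitrary & $0\le T<T_0$ & Thm.~\ref{thm:cft}\\
\hline
\end{tabular}
\caption{Settings in which $\Delta F\le0$ at fixed area. The last three rows are derived here.}
\label{tab}
\end{table}

We first answer the question of \cite{FWW} at second order. The mechanism is reflection positivity across a great circle. For an area-preserving deformation $g=e^{2\eps f+O(\eps^2)}\bar g$ of the unit sphere, with $f=\sum f_{\ell,m}Y_{\ell,m}$, we show that
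\begin{equation}\label{eq:main}
\Delta F=-\eps^2\sum_{\ell\ge2,\,m}(\ell-1)^2(\ell+2)^2\,G_\ell\,|f_{\ell,m}|^2+o(\eps^2),
\qquad
G_\ell=\int_{[-2,\infty)}\frac{d\sigma(x)}{\ell(\ell+1)+x},
\end{equation}
where $\sigma$ is a positive measure that depends on the theory and the temperature.

Spectral decompositions of stress tensor correlators have a long history \cite{CFL,OsbSho}. The closest to \eqref{eq:main} is Loparco's for two-dimensional QFTs on $S^2$ \cite{Lop}, whose discrete series term corresponds to an atom of $\sigma$ at $x=-2$. The free energy of a three-dimensional theory is an integral of a more singular correlator, and its sign depends on the contact terms. We therefore derive \eqref{eq:main} directly, in a way that determines them.

We then turn to large deformations, where we use the concavity of the free energy in a lapse function. For a surface of revolution the lapse is the radius of the parallels. For a CFT, a Weyl transformation moves the whole deformation into the lapse of the time direction, and this lets us treat all metrics.

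Section~\ref{sec:setup} states the assumptions. Section~\ref{sec:pert} derives \eqref{eq:main}, with one lemma deferred to Appendix~\ref{app}. Section~\ref{sec:nonpert} contains the nonperturbative results, and Section~\ref{sec:conc} says what remains open.

\subsection{An Application: Membrane Stability}

In the model of \cite{FWW}, a membrane of rigidity $\kappa$ has bending energy $\eps^2\kappa\sum(\ell-1)^2(\ell+2)^2|f_{\ell,m}|^2$. By \eqref{eq:main}, the quantum fields simply replace $\kappa$ by $\kappa-G_\ell$. Since $G_\ell$ is positive and decreasing, they always soften the membrane, and the quadrupole is always the first mode to become unstable. This happens when $\kappa<G_2$. The criterion found in \cite{FWW} for a CFT at $T=0$ therefore keeps its form in the presence of masses, interactions and temperature.

\section{Setup}\label{sec:setup}

\subsection{Free Energy}

We place the theory on $S^1_\beta\times\Sigma$ with metric $d\tau^2+g$, thermal boundary conditions, and no chemical potentials or other background fields. Set
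\begin{equation}
W[g]=-F[g]=T\ln Z[g],\qquad T=1/\beta .
\end{equation}
At $T=0$, $W$ is minus the ground state energy $E$. The covariant counterterms change $W$ only by multiples of the area $A[g]$ and of the Euler characteristic, so they drop out of $\Delta F$ \cite{FWW}. We use units in which $\bar g$ has radius one, and write
\begin{equation}
C_\ell=\ell(\ell+1),\qquad k_\ell=\ell+\tfrac12 .
\end{equation}

\subsection{Assumptions}

Write $W'(h)$ and $W''(h,h')$ for the first and second derivatives of $W$ along symmetric tensors, extended complex-linearly. By a \emph{unitary relativistic QFT} we mean a theory with the following standard properties at each smooth metric on which it is stable, that is, on which $F$ is finite.

\begin{itemize}
\item[(A1)] \emph{Covariance.} $W$ is real, diffeomorphism invariant and twice continuously differentiable. Its first derivative, the expectation value of the spatial stress, is a bounded tensor field.

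\item[(A2)] \emph{Reflection positivity.} Let $\vartheta$ be an isometric reflection of $(\Sigma,g)$ whose fixed curve divides $\Sigma$ into two halves. If $h$ is supported in the interior of one half, then
\[
W''(\vartheta h^*,h)\ge0 ,
\]
where $h^*$ is the complex conjugate and $\vartheta$ acts by pullback.

\item[(A3)] \emph{Power counting.} $W''$ has order less than four. That is, for some $\eta>0$,
\[
|W''(h,h')|\le\mathrm{const}\,\|h\|_{H^{2-\eta}}\|h'\|_{H^{2-\eta}} .
\]
\end{itemize}

For disjoint supports, $W''$ is a positive multiple of the connected two-point function of the operators $\int d\tau\int_\Sigma h_{ij}T^{ij}$. Thus (A2) is Osterwalder--Schrader positivity \cite{OS} across the product of the thermal circle and the fixed curve. Relativistic invariance enters here, since the reflected direction is spatial.

Property (A3) holds because the stress tensor correlator of a three-dimensional theory with a UV fixed point grows like the cube of the momentum. It excludes adding a term $\int R^2$ to the action by hand, which could give $\Delta F$ either sign.

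We call the theory \emph{nontrivial} if the connected correlator of the traceless spatial stress on the round sphere is not identically zero. Any theory whose stress tensor has the usual short-distance singularity is nontrivial. Topological theories are not.

\section{Perturbative Results}\label{sec:pert}

\begin{theorem}\label{thm:local}
In any unitary relativistic QFT that is stable on the round sphere, and at any $T\ge0$, equation \eqref{eq:main} holds with a positive measure $\sigma$. If the theory is nontrivial, then $G_\ell>0$ for all $\ell\ge2$. The second variation of $F$ at fixed area is then strictly negative in every direction that is not a diffeomorphism.
\end{theorem}

\subsection{The Second Variation}

Rotational symmetry implies that at $\bar g$ we have $W'=pA'$ for a constant $p$. Hence $W-pA$ is stationary at $\bar g$. Let
\[
Q=\tfrac12(W-pA)''
\]
there. Along an area-preserving family $g=\bar g+\eps h+O(\eps^2)$ we have $\Delta F=-\eps^2Q(h,h)+o(\eps^2)$. The form $Q$ obeys (A2), because $A''$ vanishes on disjoint supports. It also annihilates the pure gauge directions $\mathcal L_\xi\bar g$, because it is the Hessian of an invariant functional at a stationary point.

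Every symmetric tensor on the sphere has the form $h=2f\bar g+\mathcal L_\xi\bar g$. By Schur's lemma, $Q(h^*,h)=\sum w_\ell|f_{\ell,m}|^2$ with real $w_\ell$. The $\ell=1$ modes of $f$ are generated by conformal Killing vectors, so $w_1=0$. The linearized Gauss curvature is gauge invariant and equals
\begin{equation}
\delta K[h]=\tfrac12\left(\nabla^i\nabla^jh_{ij}-\nabla^2h^i{}_i-h^i{}_i\right)=-(\nabla^2+2)f .
\end{equation}
Define $G_\ell=w_\ell/(C_\ell-2)^2$ for $\ell\ge2$, and note that $C_\ell-2=(\ell-1)(\ell+2)$. If $A'(h)=A'(h')=0$, then
\begin{equation}\label{eq:Q}
Q(h'^*,h)=\sum_{\ell\ge2,\,m}G_\ell\;\delta K[h']_{\ell,m}^*\;\delta K[h]_{\ell,m}.
\end{equation}
This gives the first formula in \eqref{eq:main}. By (A3), $w_\ell=O(\ell^{4-2\eta})$, so
\begin{equation}\label{eq:decay}
G_\ell\to0\qquad\text{as }\ell\to\infty .
\end{equation}

\subsection{Two Positivity Conditions}

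To apply (A2) we need sources that lie in a hemisphere and have simple harmonic expansions. We obtain them by letting a wave spread from the north pole.

Let $\mathcal E$ be the space of real, even, smooth functions compactly supported in $(-\pi/2,\pi/2)$. For $a\in\mathcal E$ put $\hat a(k)=\int a(s)\cos(ks)\,ds$. If $L$ is a Laplace-type operator on a bundle over the sphere, the wave operator $\cos(s\sqrt L)$ propagates at unit speed. So $\hat a(\sqrt L)$ maps a distribution supported at the north pole to a section supported in the open northern hemisphere. This section is smooth, because $\hat a$ decays rapidly.

\paragraph{A traceless source.}
Take $L=-\nabla^2+\frac{17}4$ on traceless symmetric tensors of one helicity. Its eigensections are the spin-weight two harmonics, with eigenvalues $k_\ell^2$ for $\ell\ge2$ \cite{Gol}. Choose the helicity for which only the $m=2$ harmonics are nonzero at the north pole. Their modulus there is $\sqrt{(2\ell+1)/4\pi}$. The double divergence maps them to $\sqrt{C_\ell(C_\ell-2)}\,Y_{\ell,2}$, up to a constant.

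Let $h$ be $\hat a(\sqrt L)$ applied to a delta function at the pole. Up to phases and an overall constant,
\begin{equation}
\delta K[h]=\sum_{\ell\ge2}\hat a(k_\ell)\sqrt{(2\ell+1)C_\ell(C_\ell-2)}\;Y_{\ell,2}.
\end{equation}
Reflection in the equator multiplies $Y_{\ell,m}$ by $(-1)^{\ell+m}$. Hence (A2) and \eqref{eq:Q} give
\begin{equation}\label{eq:RP1}
\sum_{\ell\ge2}\mu_\ell\,\hat a(k_\ell)^2\ge0,
\qquad
\mu_\ell\equiv(-1)^\ell(2\ell+1)C_\ell(C_\ell-2)G_\ell .
\end{equation}

\paragraph{A pure trace source.}
Take $L=-\nabla^2+\frac14$ on functions. Let $f$ be $\hat a(\sqrt L)$ applied to the dipole $(\partial_1+i\partial_2)\delta$ at the pole, so that
\[
f\propto\sum_\ell\hat a(k_\ell)\sqrt{(2\ell+1)C_\ell}\;Y_{\ell,1}.
\]
With $h=2f\bar g$, the same reasoning gives
\begin{equation}\label{eq:RP2}
\sum_{\ell\ge2}\mu_\ell\,(2-C_\ell)\,\hat a(k_\ell)^2\ge0 .
\end{equation}

\subsection{Negativity of $\Delta F$}

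The sums \eqref{eq:RP1} and \eqref{eq:RP2} alternate, so neither fixes the sign of a single $G_\ell$ directly. The following lemma, proved in Appendix~\ref{app}, extracts it.

\begin{lemma}\label{lem:spec}
Let $(G_\ell)_{\ell\ge2}$ be a real sequence that satisfies \eqref{eq:decay}, and satisfies \eqref{eq:RP1} and \eqref{eq:RP2} for all $a\in\mathcal E$. Then there is a positive measure $\sigma$ on $[-2,\infty)$ such that $G_\ell=\int d\sigma(x)/(C_\ell+x)$ for all $\ell\ge2$.
\end{lemma}

For $\ell\ge2$ and $x\ge-2$ we have $C_\ell+x\ge4$. So either every $G_\ell$ is strictly positive, or $\sigma=0$. In the second case $Q$ vanishes on all traceless tensors by \eqref{eq:Q}, and the theory is trivial. This proves Theorem~\ref{thm:local}.

The representation also shows that $G_\ell$ decreases with $\ell$ while $(C_\ell-2)G_\ell$ does not. The quadrupole response therefore bounds all the others:
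\begin{equation}
\frac{4\,G_2}{(\ell-1)(\ell+2)}\le G_\ell\le G_2 .
\end{equation}

\subsection{Check: Conformal Field Theories}

For a CFT at $T=0$, the result of \cite{FW} reads
\begin{equation}\label{eq:cftG}
G_\ell=\frac{\pi^2c_T}{192}\,\frac{C_\ell}{C_\ell-2}\left(\frac{\Gamma(\frac{\ell+1}2)}{\Gamma(\frac{\ell+2}2)}\right)^2 ,
\end{equation}
where $c_T$ normalizes the stress tensor two-point function. As a function of $k=\ell+\frac12$, this is analytic in $\mathrm{Re}\,k>0$ apart from a pole at $k=\frac32$, and it decays at infinity. Cauchy's formula and the reflection formula for $\Gamma$ then put it in the form \eqref{eq:main}, with
\begin{equation}
d\sigma=\frac{\pi c_T}{24}\,\delta(x+2)\,dx+\frac{c_T}{384\pi}\,\frac{x\sinh\pi y}{x+2}\,\Big|\Gamma\Big(\frac14+\frac{iy}2\Big)\Big|^4\,\mathbf 1_{x>1/4}\,dx ,
\end{equation}
where $y=\sqrt{x-1/4}$. Both terms are positive, as required. The endpoint $x=-2$ is attained.

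\section{Nonperturbative Results}\label{sec:nonpert}

\subsection{Surfaces of Revolution}\label{sec:axi}

A smooth surface of revolution whose meridians have length $\pi$ has the metric
\begin{equation}
g_r=ds^2+r(s)^2d\phi^2,\qquad 0\le s\le\pi .
\end{equation}
Here $r$ is positive in the interior and odd about both endpoints, with $r'(0)=-r'(\pi)=1$. These profiles form a convex set, on which the area $2\pi\int r\,ds$ is linear. The round sphere is $r=\sin s$.

\begin{theorem}\label{thm:axi}
Let $g_r$ have area $4\pi$ and $r\ne\sin s$. Then $F[g_r]<F[\bar g]$ at any $T\ge0$, in any nontrivial unitary relativistic QFT that is stable along the segment of profiles from $\sin s$ to $r$.
\end{theorem}

This family has codimension one among axisymmetric metrics of area $4\pi$. It contains metrics of arbitrarily large curvature, and all Zoll spheres of revolution of that area.

\begin{proof}
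We show that $W[g_r]$ is convex in $r$. Fix $r$, and let $\chi(s)$ be real, smooth and zero near the poles. The Hessian of $W[ds^2+(r+v)^2d\phi^2]$ with respect to functions $v(s,\phi)$ is
\begin{equation}\label{eq:S}
S(v,v')=W''(2rv\,d\phi^2,\,2rv'd\phi^2)+W'(2vv'd\phi^2).
\end{equation}
It is diagonal in the azimuthal number. The numbers $S_m=S(\chi e^{-im\phi},\chi e^{im\phi})$ are real and even in $m$. We want $S_0\ge0$.

\emph{Step 1: $S_m\to0$ as $m\to\infty$.}
The point is that a rapidly oscillating lapse is almost pure gauge. Take $v=\eps\chi\cos m\phi$, put $y=\chi/r$, and change coordinates to
\begin{equation}
\tilde\phi=\phi+\frac\eps m\,y\sin m\phi,\qquad
\tilde s=s+\frac{\eps}{m^2}\,r^2y'\cos m\tilde\phi .
\end{equation}
The first substitution turns the metric into $ds^2+r^2\big(d\tilde\phi-\frac\eps m y'\sin m\phi\,ds\big)^2$. The second removes the cross term at order $\eps$. The result is $g_r+\eps h_1+\eps^2h_2+O(\eps^3)$, with
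\begin{equation}
h_1=-\frac{2\cos m\tilde\phi}{m^2}\left[(r^2y')'\,d\tilde s^2+r^3r'y'\,d\tilde\phi^2\right].
\end{equation}
The exact components are smooth functions of $(\tilde s,\,m\tilde\phi,\,\eps,\,1/m)$, periodic in the second argument, and they reduce to those of $g_r$ at $1/m=0$. Hence $h_2=O(1/m)$ uniformly. By (A1) and (A3),
\[
\tfrac12S_m=W''(h_1,h_1)+2W'(h_2)=O(m^{-2\eta})+O(m^{-1}).
\]

\emph{Step 2: positivity at separated points.}
Consider the distribution $\mathcal C(\phi)=\sum_mS_me^{im\phi}$. Apply (A2) to the reflection $\phi\to-\phi$ and to $v=\chi(s)j(\phi)$, with $j$ real and supported in $(0,\pi)$. The last term of \eqref{eq:S} vanishes on disjoint supports, so
\[
\iint j(\phi)\,j(\phi')\,\mathcal C(\phi+\phi')\,d\phi\,d\phi'\ge0 .
\]
Taking $j$ to be translates of a narrow bump shows that mollifications of $\mathcal C$ are nonnegative on compact subsets of $(0,2\pi)$. Thus $\mathcal C\ge0$ on that interval.

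\emph{Step 3: there is no contact term.}
Let $\zeta_d$ be a bump of width $d$, with values in $[0,1]$ and equal to one near $\phi=0$. Its Fourier coefficients are $O\big(d\,(1+d|m|)^{-2}\big)$. Step 1 then gives $\int\mathcal C\,\zeta_d\to0$ as $d\to0$, and so
\[
2\pi S_0=\lim_{d\to0}\int\mathcal C\,(1-\zeta_d)\ge0 .
\]

\emph{Step 4: conclusion.}
A difference $\chi$ of two profiles is $O(s^3)$ at a pole, so $r\chi\,d\phi^2$ is a smooth tensor that vanishes there to second order. Cutting $\chi$ off near the poles changes this tensor arbitrarily little in $H^2$, and changes $\chi^2d\phi^2$ arbitrarily little in the supremum norm. Hence $S(\chi,\chi)\ge0$ for these $\chi$ too, and $W$ is convex.

Now take $\chi=r-\sin s$. The convex function $t\mapsto W[g_{\sin s+t\chi}]$ has zero slope at $t=0$, because the area is constant. At $t=0$ we have $\delta K=-(\chi''+\chi)/\sin s$, which has no $\ell\le1$ component. It is nonzero, since $\chi(0)=\chi'(0)=0$ and $\chi\ne0$. By Theorem~\ref{thm:local} the second derivative at $t=0$ is strictly positive. Therefore $W[g_r]>W[\bar g]$.
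\end{proof}

\subsection{Conformal Field Theories}

Now let $g$ be any smooth metric of area $4\pi$. By uniformization we may write $g=N^{-2}\bar g$ with $N>0$. Let $\av{\,\cdot\,}$ denote the average over the round sphere. The area constraint is $\av{N^{-2}}=1$, and Jensen's inequality gives $\av N\ge1$.

There is no Weyl anomaly in three dimensions, so a CFT on $-dt^2+g$ is equivalent to the same CFT on $-N^2dt^2+\bar g$. In place of (A1)--(A3) we use the canonical description of this second system.

\begin{itemize}
\item[(C)] On the round sphere the CFT has a unique vacuum $|0\rangle$, energies $0=\Delta_0<\Delta_1\le\Delta_2\le\cdots$, a finite partition function, and $c_T>0$. Let $\rho(x)$ be its energy density operator at $t=0$. The Hamiltonian with lapse $N$ is
\begin{equation}\label{eq:H}
H[N]=\int_{S^2}N\rho ,
\end{equation}
as a quadratic form whose domain contains the energy eigenstates of $H[1]$.
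\end{itemize}

Equation \eqref{eq:H} is the usual statement that a matter Hamiltonian is linear in the lapse. Steps 1--3 above, applied to the thermal circle instead of $\phi$, are the Euclidean check that covariant renormalization adds no contact term to it. If $H[N]$ is unbounded below or its partition function diverges, we set $F=-\infty$. This happens for the conformal scalar on some metrics \cite{FW}.

We need one excited state. With the normalization $\av{T_{AB}(x)T_{CD}(0)}=c_TI_{AB,CD}(x)/x^6$ of \cite{OP,FW}, let $\varepsilon$ be a real traceless symmetric polarization of unit norm. The state $\varepsilon^{AB}T_{AB}(0)|0\rangle$ has squared norm $c_T$. Its overlap with $\langle0|T_{rr}(x)$ at $|x|=1$ is $c_T\,\varepsilon_{AB}x^Ax^B$.

For a unit vector $e$, take $\varepsilon_{AB}=\sqrt{3/2}\,(e_Ae_B-\delta_{AB}/3)$. With a suitable phase, the normalized state $|e\rangle$ satisfies
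\begin{equation}\label{eq:me}
\langle0|\rho(x)|0\rangle=0,\qquad
\langle0|\rho(x)|e\rangle=\sqrt{\tfrac23c_T}\;P_2(e\cdot x),\qquad
\langle e|\rho(x)|e\rangle\le\frac{M}{4\pi}.
\end{equation}
The last expectation value is a polynomial in $e\cdot x$ of degree at most four, fixed by the stress tensor three-point function. We define $M$ by its maximum. Since the state has energy $3$, we have $M\ge3$. Put
\begin{equation}
b=\frac{48M}{\pi^2c_T},\qquad
\delta_0=\min\Big\{M,\frac1{6b}\Big\},\qquad
\mathcal Z_j(\beta)=\sum_{n\ge1}\Delta_n^{\,j}\,e^{-\beta\Delta_n}.
\end{equation}

\begin{theorem}\label{thm:cft}
Consider a unitary CFT obeying (C), and let $g$ be any smooth nonround metric of area $4\pi$ on $S^2$. Then $E[g]<E[\bar g]=0$. Moreover $F[g]<F[\bar g]$ at every temperature for which
\begin{equation}\label{eq:T0}
\mathcal Z_0+6b\,\mathcal Z_1<1\qquad\text{and}\qquad\mathcal Z_0<\beta\delta_0 .
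\end{equation}
These conditions do not involve $g$, and they hold for all $T$ below some $T_0>0$.
\end{theorem}

We prove the two claims in the next two subsections. We may assume that $E[g]$, respectively $F[g]$, is finite.

\subsection{The Vacuum Energy}

Write $\delta=-E[g]$. Since $\langle0|H[N]|0\rangle=0$, the variational principle gives $\delta\ge0$ at once. We now show that small $\delta$ forces $g$ to be uniformly close to a round metric. The proof combines the two-state argument for negative energy densities \cite{EGJ} with the M\"obius freedom in the uniformization, whose use in spectral problems goes back to Hersch \cite{Her}.

\begin{lemma}\label{lem:stab}
If $\delta\le\delta_0$, the uniformization can be chosen so that $\bar N=\av N$ satisfies
\begin{equation}
\max\big|N/\bar N-1\big|^2\le\tfrac32\,b\,\delta,\qquad \bar N-1\le6\,b\,\delta .
\end{equation}
\end{lemma}

\begin{proof}
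The round metrics of area $4\pi$ conformal to $g$ are labeled by the points $p=(\cosh s,\,e\sinh s)$ of hyperbolic space $\mathbb H^3$. They are
\[
\bar g_p=\omega_p^{-2}\bar g,\qquad \omega_p(x)=\cosh s-(e\cdot x)\sinh s .
\]
The lapse relative to $\bar g_p$ is $N/\omega_p$. Its average with respect to $\bar g_p$ is
\begin{equation}
u(p)=\av{N\omega_p^{-3}}\ge1 .
\end{equation}
We have $\av{\omega_p^{-3}}=\cosh s$, and $\omega_p^{-3}/\cosh s$ concentrates at $x=e$ as $s\to\infty$. Hence
\begin{equation}\label{eq:bdy}
(\min N)\cosh s\le u\le(\max N)\cosh s,\qquad \lim_{s\to\infty}\frac{u}{\cosh s}=N(e).
\end{equation}
In particular $u$ attains a minimum. We choose the uniformization so that the minimum lies at the origin.

Along a unit-speed geodesic of $\mathbb H^3$, put $q=u''-u$. With $z=e\cdot x$ we have $\omega_p^{-3}=1+3zs+(6z^2-\frac32)s^2+O(s^3)$, so at the origin
\[
q=8\av{N P_2(z)} .
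\]
The form $H[N]+\delta$ is nonnegative, so its determinant on the span of $|0\rangle$ and $|e\rangle$ is nonnegative. By \eqref{eq:me}, this gives
\begin{equation}\label{eq:2x2}
\frac{\pi^2c_T}{6}\,q^2\le\delta\,(\delta+Mu).
\end{equation}
Any $\bar g_p$ may serve as the reference metric in (C), and $\delta$ does not depend on this choice. Therefore \eqref{eq:2x2} holds at every point of every geodesic. Since $\delta\le M\le Mu$, it implies $|q|\le\frac12\sqrt{b\,\delta\,u}$.

Along a ray from the origin we have $u(0)=\bar N$ and $u'(0)=0$, so
\[
u(s)=\bar N\cosh s+\int_0^s\sinh(s-s')\,q(s')\,ds' .
\]
Divide by $\cosh s$, use $\sinh(s-s')\le e^{-s'}\cosh s$, and let $s\to\infty$. By \eqref{eq:bdy},
\begin{equation}
|N(e)-\bar N|\le\int_0^\infty e^{-s}\,\tfrac12\sqrt{b\,\delta\,e^{s}\max N}\;ds=\sqrt{b\,\delta\,\max N}.
\end{equation}
Let $D=\max|N/\bar N-1|$. Since $\bar N\ge1$, we obtain $D^2\le b\delta(1+D)$. As $b\delta\le\frac16$, this forces $D\le\frac12$, and then $D^2\le\frac32b\delta$.

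Finally, $(1+y)^{-2}\le1-2y+8y^2$ for $|y|\le\frac12$. Averaging this with $y=N/\bar N-1$ gives
\[
\bar N^2=\bar N^2\av{N^{-2}}\le1+8D^2\le1+12b\delta ,
\]
which implies the second bound.
\end{proof}

If $\delta=0$, the lemma shows that $N$ is constant, so $g$ is round. This proves the first claim of Theorem~\ref{thm:cft}.

\subsection{Nonzero Temperature}

Let $g$ be nonround, so that $\delta>0$. The round partition function is $Z[\bar g]=1+\mathcal Z_0$. If $\delta>\delta_0$, then \eqref{eq:T0} gives
\[
Z[g]\ge e^{\beta\delta}>1+\beta\delta_0>Z[\bar g].
\]

Suppose instead that $\delta\le\delta_0$, and use the uniformization of Lemma~\ref{lem:stab}. Let $-\delta=E_0\le E_1\le\cdots$ be the eigenvalues of $H[N]$. We take whole eigenspaces of the round problem as trial states, as in the spectral comparisons of \cite{Mor}.

An eigenspace of $H[1]$ with energy $\Delta$ is rotationally invariant, so the trace of $\rho(x)$ over it does not depend on $x$. The compression of $H[N]$ to this eigenspace therefore has mean eigenvalue $\bar N\Delta$. Diagonalize each compression and list its eigenvectors in increasing order, so that each initial segment has mean at most $\bar N\Delta$.

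Ky Fan's principle \cite{Fan} states that the sum of the lowest $n+1$ eigenvalues is at most the trace over any $n+1$ orthonormal states. It gives $\sum_{j=0}^nE_j\le\bar N\sum_{j=0}^n\Delta_j$, and hence
\begin{equation}\label{eq:fan}
\sum_{j=1}^nE_j\le\sum_{j=1}^n\widetilde E_j\quad\text{for all }n\ge1,
\qquad \widetilde E_j\equiv\bar N\Delta_j+\delta .
\end{equation}
By convexity, $e^{-\beta E_j}-e^{-\beta\widetilde E_j}\ge\beta e^{-\beta\widetilde E_j}(\widetilde E_j-E_j)$. The weights $e^{-\beta\widetilde E_j}$ are positive and nonincreasing. Summation by parts and \eqref{eq:fan} then show that every partial sum of the right-hand side is nonnegative. Thus
\begin{equation}
Z[g]\ge e^{\beta\delta}+\sum_{j\ge1}e^{-\beta\Delta_j}\,e^{-\beta\delta-\beta(\bar N-1)\Delta_j}.
\end{equation}
Using $e^y\ge1+y$, Lemma~\ref{lem:stab} and \eqref{eq:T0}, we conclude that
\begin{equation}
Z[g]-Z[\bar g]\ge\beta\delta\,\big(1-\mathcal Z_0-6b\,\mathcal Z_1\big)>0 .
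\end{equation}
This completes the proof of Theorem~\ref{thm:cft}.

\section{Conclusion}\label{sec:conc}

The local maximality of the round sphere, found for free fields in \cite{FWW}, follows from reflection positivity, covariance and power counting alone. It therefore holds for interacting theories at any temperature. Beyond perturbation theory, the round sphere is the maximum over an infinite-dimensional family of surfaces of revolution in every such theory, and over all metrics in every CFT at low enough temperature. These statements are derived from the standard properties (A1)--(A3) or (C). We have not addressed the mathematical construction of interacting theories that have them.

Two questions from \cite{FWW} are not settled here. We have not shown that $\Delta F<0$ for all metrics when the theory is not conformal or the temperature is high. We have also not shown that the differenced heat kernel of a free field has a fixed sign at each heat time. That statement concerns a quantity that does not inherit reflection positivity, so it would need a different argument.

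\appendix
\section{Details on the Spectral Representation}\label{app}

Here we prove Lemma~\ref{lem:spec}. The first part is a version of Krein's theorem on evenly positive definite distributions (see \cite{GV}), which we prove in order to control the support of the measure. Write $k(x)=\sqrt{1/4-x}$. Only even functions of $k(x)$ will appear, so the branch does not matter.

\subsection{The Spectral Measure}

On $\mathcal E$ define
\[
B(a,a')=\sum_{\ell\ge2}\mu_\ell\,\hat a(k_\ell)\,\hat a'(k_\ell),\qquad X=\frac{d^2}{ds^2}+\frac14 .
\]
The operator $X$ multiplies $\hat a(k_\ell)$ by $-C_\ell$. It is therefore symmetric for $B$, and it preserves null vectors. By \eqref{eq:RP1}, $B\ge0$. Let $\mathcal H$ be the completion of $\mathcal E$ modulo null vectors, and let $[a]$ denote the class of $a$. By \eqref{eq:RP2}, $X\ge-2$, so $X$ has a self-adjoint Friedrichs extension $\hat X\ge-2$. Let $\Pi_n$ be its spectral projector onto $[-2,n]$.

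The map $a\mapsto\Pi_n[a_{\rm even}]$ is an even $\mathcal H$-valued distribution $\psi$ on $(-\pi/2,\pi/2)$. It solves $\psi''+\psi/4=\hat X\Pi_n\psi$. This is a linear ODE with a bounded coefficient, so
\[
\psi(s)=\cos\big(s\,k(\hat X)\big)\,v_n
\]
for some $v_n\in\Pi_n\mathcal H$. These vectors satisfy $\Pi_mv_n=v_m$ for $m\le n$. Their spectral measures are thus the restrictions of a single locally finite positive measure $\nu$ on $[-2,\infty)$. Letting $n\to\infty$, we find
\begin{equation}\label{eq:Bnu}
B(a,a')=\int\hat a(k(x))\,\hat a'(k(x))\,d\nu(x).
\end{equation}
For large $x$, $\cos(s\,k(x))=\cosh(s\sqrt{x-1/4})$. Taking $a=a'\ge0$ supported near $\pm\pi/2$ therefore shows that
\begin{equation}\label{eq:moment}
\int_{x>0} e^{s\sqrt x}\,d\nu(x)<\infty\qquad\text{for every }s<\pi .
\end{equation}

Consider the even distribution
\[
U(s)=\sum_{\ell\ge2}\mu_\ell\cos k_\ell s-\int\cos\big(s\,k(x)\big)\,d\nu(x),\qquad |s|<\pi .
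\]
Equation \eqref{eq:Bnu} says that $U(s+s')+U(s-s')=0$ for $|s|,|s'|<\pi/2$. Applying $\partial_s+\partial_{s'}$ shows that $U$ is constant on $(-\pi,\pi)$. The same equation then gives $U=0$.

\subsection{Inversion at Separated Points}

Define the distribution and the differential operator
\[
\Gamma(t)=\sum_{\ell\ge2}G_\ell\cos k_\ell t,\qquad \mathcal D=-2\,\partial_t\,X(X+2),
\]
where $X$ now acts on $t$. Since $\cos k_\ell(\pi-t)=(-1)^\ell\sin k_\ell t$, the identity $U=0$ reads
\begin{equation}\label{eq:DGamma}
\mathcal D\Gamma(t)=\int\cos\big((\pi-t)k(x)\big)\,d\nu(x),\qquad0<t<2\pi .
\end{equation}

We solve this using the elementary Fourier series
\begin{equation}\label{eq:series}
\sum_{\ell\ge0}\frac{\cos k_\ell t}{C_\ell+x}=\frac{\pi\sin\big((\pi-t)k(x)\big)}{2k(x)\cos\pi k(x)},\qquad0\le t\le2\pi .
\end{equation}
For $x>1$, let $\Gamma_x$ be this function. It is nonnegative on $[0,\pi]$, because $k(x)$ is imaginary. For $-2\le x\le1$, let $\Gamma_x$ be the same series without its $\ell=0,1$ terms. These $\Gamma_x$ are uniformly bounded, and $\mathcal D$ annihilates the omitted terms. In both cases, on $(0,2\pi)$,
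\begin{equation}
\mathcal D\Gamma_x=\frac{\cos\big((\pi-t)k(x)\big)}{w(x)},\qquad
w(x)\equiv\frac{\cos\pi k(x)}{\pi\,x(x+2)} .
\end{equation}
At $x=0$ and $x=-2$ this holds by continuity, with $w(0)=\frac12$ and $w(-2)=\frac16$.

The function $w$ is positive on all of $[-2,\infty)$, since its numerator and denominator are both negative on $(-2,0)$ and both positive for $x>0$. So
\[
d\sigma=w\,d\nu
\]
is a positive measure. By \eqref{eq:moment}, $\int\Gamma_x\,d\sigma$ converges on $(0,2\pi)$ with all its derivatives, and it solves \eqref{eq:DGamma}.

Both this integral and $\Gamma$ are odd under $t\to2\pi-t$. The elements of $\ker\mathcal D$ with that symmetry are spanned by $\cos\frac t2$ and $\cos\frac{3t}2$. Hence, for some constants $\alpha_0$ and $\alpha_1$,
\begin{equation}\label{eq:Gamma}
\Gamma(t)=\int\Gamma_x(t)\,d\sigma(x)+\alpha_0\cos\frac t2+\alpha_1\cos\frac{3t}2,\qquad0<t<2\pi .
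\end{equation}
In particular, on $(0,\pi]$ the distribution $\Gamma$ is a smooth function that is bounded below.

\subsection{Absence of Contact Terms}

It remains to control $\Gamma$ at $t=0$, and this is where \eqref{eq:decay} is needed. Let $\zeta$ be an even bump supported in $(-1,1)$, equal to one near zero and nonincreasing in $|t|$. Put $\zeta_d(t)=\zeta(t/d)$. For any smooth $\varphi$, two integrations by parts give
\[
\Big|\int\varphi\,\zeta_d\cos k_\ell t\;dt\Big|\le\mathrm{const}\;d\,(1+d\,k_\ell)^{-2}.
\]
The right-hand side has a sum over $\ell$ that is bounded uniformly in $d$, and each term tends to zero with $d$. Since $G_\ell\to0$, the pairing of $\Gamma$ with $\varphi\,\zeta_d$ tends to zero.

So for $\varphi$ supported in $(-\pi,\pi)$, the pairing of $\Gamma$ with $\varphi$ is the limit of the ordinary integrals $\int\Gamma\varphi\,(1-\zeta_d)\,dt$. Take $\varphi=\zeta$. Since $\Gamma$ is even and bounded below, monotone convergence shows that the function \eqref{eq:Gamma} is integrable at $t=0$. Taking general $\varphi$ then shows that the distribution $\Gamma$ equals this function near $t=0$, and by symmetry near every multiple of $2\pi$.

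We may therefore compute the Fourier coefficients of $\Gamma$ from \eqref{eq:Gamma}. Fubini's theorem applies, because $\Gamma_x\ge0$ on $[0,\pi]$ for $x>1$. The terms with $\alpha_0$ and $\alpha_1$ do not contribute when $\ell\ge2$, and so
\[
G_\ell=\frac2\pi\int_0^\pi\Gamma(t)\cos k_\ell t\;dt=\int_{[-2,\infty)}\frac{d\sigma(x)}{C_\ell+x}.
\]
This proves Lemma~\ref{lem:spec}.

\end{document}
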